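\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\nl{\newline}
\def\bo{\hfill$\Box$\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large{\bf #1}}\nl}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1}\nl}
\newcommand{\pf}[1]{\par\medskip\noindent{\em #1.}\, }

\begin{document}
\begin{center}
{\Large{\bf Optimal mean value theorems for general Dirichlet series}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f(s)=\sum_j a_jn_j^{-s}$ have positive coefficients and counting function $\rho x+R(x)$. Broucke and Hilberdink showed that $f$ has a mean square for $\sigma>\frac{1+\beta}2$ if $R(x)=O(x^\beta)$. We prove that the mean square exists on the line $\sigma$ as soon as $\int_1^\infty|R(x)|x^{-2\sigma}dx<\infty$, and that no weaker condition on the size of $R$ suffices. We extend their theorem, in sharp form, to all moments of order $p\ge2$ and to short intervals. We also characterize the half-plane in which the mean value formula holds, and remove the separation hypothesis from Landau's mean value theorem. Finally we answer two of their questions: we find the exact gap condition for the asymptotic formula on the critical line, and we show that their exponents are optimal among Beurling zeta functions for every $\beta$.
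\end{abstract}

\sect{1. Introduction}
Let $(n_j)_{j\ge1}$ be positive reals increasing strictly to infinity. In its half-plane of absolute convergence, the general Dirichlet series $f(s)=\sum_ja_jn_j^{-s}$ satisfies the mean value formula
\[ \lim_{T\to\infty}\frac1T\int_1^T|f(\sigma+it)|^2\,dt=\sum_{j=1}^\infty\frac{|a_j|^2}{n_j^{2\sigma}}<\infty.\tag{1.1}\]
It is a classical problem to extend this formula to the left. The early results, such as those in Landau's book \cite{L}, need a lower bound for the gaps $n_{j+1}-n_j$. No such bound is available for the zeta function $\zeta_\MP(s)=\prod_j(1-p_j^{-s})^{-1}$ of a system of Beurling primes $1<p_1\le p_2\le\cdots$. There the $n_j$ are the products of the primes and the $a_j$ are their multiplicities.

Unless stated otherwise, we assume that $a_j>0$ and write
\[ A(x)=\sum_{n_j\le x}a_j=\rho x+R(x),\qquad\rho>0.\]
We assume $A(x)\ll x$, which by monotonicity follows from each of the hypotheses on $R$ below. If $\int_1^\infty|R(x)|x^{-\sigma-1}dx<\infty$, partial summation extends $f$ continuously to $\Re s\ge\sigma$, $s\ne1$. Throughout, $0\le\beta<1$. Broucke and Hilberdink \cite[Theorem 1.1]{BH} found that no separation is needed when
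\[ R(x)=O(x^\beta).\tag{1.2}\]
They proved (1.1) for $\sigma>\frac{1+\beta}2$. They also bounded $\int_0^T|f|^2$ by $O(T^{(2-2\sigma)/(1-\beta)})$ for $\beta<\sigma<\frac{1+\beta}2$, and by $O(T\log T)$ for $\sigma=\frac{1+\beta}2$. Garunk\v{s}tis and Putrius \cite{GP} then proved (1.1) at $\sigma=1$ when $R(x)\ll x(\log x)^{-1-\eps}$, and showed that $\eps=0$ is not allowed.

Our main theorem replaces these pointwise hypotheses by integral ones, and covers higher moments and short intervals. Put
\[ M_p(\sigma)=\lim_{T\to\infty}\frac1T\int_1^T|f(\sigma+it)|^p\,dt,\qquad\theta=\frac{p(1-\sigma)}{1-\beta}.\]

\stat{Theorem 1.1}
{\em Let $p\ge2$ and $0<\sigma<1$. In (a) we also allow $p=2$, $\sigma=1$.
\begin{enumerate}
\item[(a)] If
\[ \int_1^\infty|R(x)|\,x^{p(1-\sigma)-2}\,dx<\infty,\tag{1.3}\]
then $M_p(\sigma)$ exists and is finite. If $p=2m$ is an even integer and $f(s)^m=\sum_\nu b_\nu\nu^{-s}$ with distinct $\nu$, then $M_p(\sigma)=\sum_\nu b_\nu^2\nu^{-2\sigma}$. In particular, $\int_1^\infty|R(x)|x^{-2\sigma}dx<\infty$ implies $(1.1)$.
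\item[(b)] If $\int_1^X|R(x)|\,dx\ll X^{1+\beta}$ and $\theta<1$, then
\[ \frac1H\int_T^{T+H}|f(\sigma+it)|^p\,dt\to M_p(\sigma)\qquad\text{as } H/T^\theta\to\infty,\ T\ge1.\]
\item[(c)] If $\int_1^XR(x)^2\,dx\ll X^{1+2\beta}$ and $\delta>0$, then uniformly for $\beta+\delta\le\sigma\le1-\frac{1-\beta}p$ and $T\ge2$,
\[ \frac1T\int_0^T|f(\sigma+it)|^p\,dt\ll\frac{T^{\theta-1}-1}{\theta-1},\]
where the quotient means $\log T$ when $\theta=1$.
\end{enumerate}}

\noindent{\bf Remark 1}\, (i) The case $p=2$ contains the mean value theorems of \cite{BH} and \cite{GP}. It also reaches the line $\sigma=\frac{1+\beta}2$ itself, for instance when $R(x)\ll x^\beta(\log x)^{-1-\eps}$.

(ii) Each part is optimal, as we show in Section 3. For $p=2$, if $R=o(x)$ violates (1.3), then (1.1) fails for some series whose remainder is at most $|R(x)|+e^{-x}$. Even under (1.2), the range $\theta<1$, the length $T^\theta$ and the bound in (c) cannot be improved for any $p\ge2$. The powers $1$ and $2$ of $|R|$ in (b) and (c) cannot be lowered.

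\medskip
A condition that is also necessary must involve more than the size of $R$. The variance in short intervals gives one.

\stat{Theorem 1.2}
{\em The following are equivalent.
\begin{enumerate}
\item[(i)] $f(s)-\rho/(s-1)$ is analytic and of finite order for $\sigma>\frac{1+\beta}2$, and $(1.1)$ holds there.
\item[(ii)] For each $\eps>0$, $\int_1^X|R(xe^h)-R(x)|^2dx\ll_\eps hX^{2+\beta+\eps}$ uniformly for $0<h\le1\le X$.
\end{enumerate}
If they hold, then for $p\ge2$ and $0<\theta<1$ the mean $M_p(\sigma)$ exists, and the limit in Theorem 1.1(b) holds as $T\to\infty$ with $H\ge T^{\theta+\eps}$.}

\medskip
For complex coefficients, Landau \cite[Satz 37]{L} proved (1.1) for $\sigma>\frac12(\sigma_c+\sigma_a)$, where $\sigma_c$ and $\sigma_a$ are the abscissas of convergence and absolute convergence. He assumed that $n_{j+1}-n_j\gg_\delta\exp(-n_j^\delta)$ for all $\delta>0$; see \cite{BK} for a modern account. This hypothesis can be dropped.

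\stat{Theorem 1.3}
{\em Let $f$ be any general Dirichlet series with complex coefficients and finite $\sigma_c,\sigma_a$. Then $(1.1)$ holds for $\sigma>\frac12(\sigma_c+\sigma_a)$. For $p\ge2$, $M_p(\sigma)$ exists and is finite when $\sigma>\sigma_a-(\sigma_a-\sigma_c)/p$.}

\medskip
Broucke and Hilberdink asked whether their theorem is sharp for Beurling zeta functions \cite[Section 3]{BH}. The closest result we know is due to Broucke \cite{B}, who showed for $\beta>\frac12$ that $\sigma>\frac{1+\beta}2$ is the optimal range for zero-density estimates. We show that an Euler product does not improve the exponents for any $\beta$.

\stat{Theorem 1.4}
{\em For every $\beta\in[0,1)$ there is a Beurling prime system with $R(x)\ll_\eps x^{\beta+\eps}$ for all $\eps>0$ and
\[ \int_0^T|\zeta_\MP(\sigma+it)|^2\,dt=T^{\frac{2-2\sigma}{1-\beta}+o(1)}\qquad\text{for each }\beta<\sigma\le\tfrac{1+\beta}2.\]}

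Applying this with a slightly smaller $\beta$ (or taking $\zeta(s)$ if $\beta=0$), we see that the abscissa and the growth exponent are also optimal under (1.2) itself. We do not determine the exact logarithmic factors, or the higher moments, within the Beurling class.

Theorems 1.1--1.3 are proved in Section 2, and the examples are in Section 3. Section 4 treats the line $\sigma=\frac{1+\beta}2$, where we find the best constant and solve the gap problem of \cite[Section 4]{BH}. Theorem 1.4 is proved in Section 5.

\medskip\noindent{\bf Notation}: We write $\alpha=1-\sigma$, $r(u)=R(e^u)$ and $\hat\phi(t)=\int\phi(u)e^{-itu}du$. The symbols $O$, $o$, $\ll$, $\asymp$ are standard, and the positive constants $c,C$ may change from line to line.

\sect{2. Proofs}
For integers $k\ge0$ put
\[ \Gamma_k=\int_k^{k+2}|r(u)|^2du,\qquad\Delta_k=\Gamma_k+\sup_{0<h\le1}\frac1h\int_k^{k+1}|r(u+h)-r(u)|^2du.\]
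The main observation is that positivity bounds this quadratic quantity by the first power of $|R|$.

\stat{Proposition 2.1}
{\em We have $\Delta_k\ll\int_{e^{k-1}}^{e^{k+3}}|R(x)|\,dx$.}

\pf{Proof} Let $G=r|r|$. For real $y,z$ we have $|y-z|^2\le2\bigl|y|y|-z|z|\bigr|$. Hence
\[ \int_k^{k+1}|r(u+h)-r(u)|^2du\le2\int_k^{k+1}|G(u+h)-G(u)|\,du\le2h\operatorname{Var}(G;[k,k+2]).\]
All jumps of $G$ are upward, and between them $G'=-2\rho e^u|r|$. Therefore
\[ \operatorname{Var}(G;[y,z])=G(z)-G(y)+4\rho\int_y^z|r(u)|e^udu.\]
Averaging over $y\in[k-1,k]$ and $z\in[k+2,k+3]$ gives $\Delta_k\ll\int_{k-1}^{k+3}(r^2+|r|e^u)\,du$. Finally, $r(u)\ll e^u$.\bo

Fix a smooth non-increasing $w$ with $w=1$ on $(-\infty,1]$ and $w=0$ on $[2,\infty)$. For integers $K\ge0$, partial summation gives $f=f_K+q_K+g_K$, where
\begin{gather*}
f_K(s)=\sum_j\frac{a_jw(\log n_j-K)}{n_j^s},\qquad q_K(s)=\frac{\rho}{1-s}\int w'(u-K)e^{(1-s)u}du,\\
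g_K(s)=-\int r(u)\frac d{du}\Bigl((1-w(u-K))e^{-su}\Bigr)du.
\end{gather*}
For $0<\sigma<1$, and uniformly when $\alpha$ is bounded away from $0$,
\[ f_K(s)\ll e^{\alpha K},\qquad q_K(s)\ll\frac{e^{\alpha K}}{1+|t|}.\tag{2.1}\]
In the next two propositions we assume $0<\sigma\le1$ and $\int_0^\infty|r(u)|e^{-\sigma u}du<\infty$. They remain valid, as does (2.1), for $\rho=0$ and for complex $a_j$ with $\sum_{n_j\le x}|a_j|\ll x$. The first is a variant of Gallagher's lemma \cite{G}; the link between mean squares and quadratic variation goes back to Wiener \cite{W}.

\stat{Proposition 2.2}
{\em Uniformly in $\sigma$, $K$ and $T\ge1$,}
\[ \frac1T\int_{-T}^T|g_K(\sigma+it)|^2dt\ll\sum_{k\ge K}e^{-2\sigma k}\min\{\Delta_k,T\Gamma_k\}.\]

\pf{Proof} With $\phi(u)=(1-w(u-K))e^{-\sigma u}$ we have $g_K(\sigma+it)=it\,\widehat{\phi r}(t)-\widehat{\phi'r}(t)$. Let $h=1/T$, so that $|t|\le2T|e^{ith}-1|$ for $|t|\le T$. By Plancherel's theorem,
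\[ \int_{-T}^T|g_K|^2\ll T^2\int|(\phi r)(u+h)-(\phi r)(u)|^2du+\int|\phi'r|^2du
\ll\int_K^\infty\bigl(T^2|r(u+h)-r(u)|^2+|r(u)|^2\bigr)e^{-2\sigma u}du.\]
The integral over $[k,k+1]$ is both $O(Te^{-2\sigma k}\Delta_k)$ and $O(T^2e^{-2\sigma k}\Gamma_k)$.\bo

We pass to higher moments by splitting according to size, as in Marcinkiewicz interpolation.

\stat{Proposition 2.3}
{\em Let $p>2$ and $\sigma<1$. At every point of the line $\Re s=\sigma$,
\[ |g_L|^p\ll\sum_{K\ge L}e^{(p-2)\alpha K}|g_K|^2.\tag{2.2}\]
The terms with $K>L$ and $e^{\alpha K}>|g_L|$ may be omitted.}

\pf{Proof} By (2.1) there is $C\ge1$ with $|g_L-g_K|\le Ce^{\alpha K}$ for all $K\ge L$. If $|g_L|\le2Ce^{\alpha L}$, the term $K=L$ suffices. Otherwise choose $K\ge L$ with $2Ce^{\alpha K}<|g_L|\le2Ce^{\alpha(K+1)}$. Then $|g_L|\le2|g_K|$, and this term suffices.\bo

When $p=2$ we use (2.2) with the single term $K=L$.

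\pf{Proof of Theorem 1.1} (a) Since $(p-2)\alpha-2\sigma=p\alpha-2$, Propositions 2.2 and 2.3 give
\[ \sup_{T\ge1}\frac1T\int_{-T}^T|g_L|^p\ll\sum_{k\ge L}e^{(p\alpha-2)k}\Delta_k.\tag{2.3}\]
By Proposition 2.1 and (1.3), this tends to $0$ as $L\to\infty$. For fixed $L$ we have $q_L\to0$ as $t\to\infty$. Also $|f_L|^p$ is uniformly almost periodic, so its averages over intervals of growing length tend to a limit $M_{p,L}$, uniformly in the position of the interval. By Minkowski's inequality, $M_p(\sigma)$ exists, is finite, and equals $\lim_LM_{p,L}$. If $p=2m$, apply Parseval's formula to $f_L^m$ and let $L\to\infty$, using monotone convergence.

(b) Now $\Delta_k\ll e^{(1+\beta)k}$ and $2\alpha<1-\beta$. So Proposition 2.2 gives
\[ \int_{-U}^U|g_K|^2\ll Ue^{(2\alpha-1+\beta)K}\qquad(U\ge1).\tag{2.4}\]
Let $I=[T,T+H]$, $H\ge1$. By the argument in (a), it is enough to prove
\[ \int_I|g_L|^p\ll He^{-(1-\theta)(1-\beta)L}+T^\theta.\tag{2.5}\]
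For $H\ge T$ this follows from (2.3). Let $H\le T$ and $K_0=\lceil\frac{\log T}{1-\beta}\rceil$. For $K\le K_0$, the Dirichlet polynomial
\[ P=f_{K_0}-f_K=g_K-g_{K_0}+q_K-q_{K_0}\]
has non-negative coefficients. The Fourier transform of $(1-|t|/2H)_+$ is also non-negative. Expanding the square, we get the familiar majorant inequality (cf.\ \cite[Chapter 7]{M})
\[ \int_I|P|^2\le2\int\Bigl(1-\frac{|t|}{2H}\Bigr)_+|P(\sigma+iT+it)|^2dt\le2\int_{-2H}^{2H}|P(\sigma+it)|^2dt.\]
By (2.1) and (2.4), the integrals of $|g_{K_0}|^2$, $|q_K|^2$ and $|q_{K_0}|^2$ over $[-2T,2T]$ are $O(e^{2\alpha K_0})$. Using (2.4) again,
\[ \int_I|g_K|^2\ll\begin{cases}He^{(2\alpha-1+\beta)K}+e^{2\alpha K_0}&\text{if }K\le K_0,\\ Te^{(2\alpha-1+\beta)K}&\text{if }K>K_0.\end{cases}\]
Insert this in (2.2). Since $p\alpha-1+\beta=-(1-\theta)(1-\beta)$ and $e^{p\alpha K_0}\asymp T^\theta$, we obtain (2.5).

(c) Here $\Gamma_k\ll e^{2\beta k}$, and $\Delta_k\ll e^{(1+\beta)k}$ by Cauchy--Schwarz. With $K_0$ as above and $|t|\le T$,
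\[ g_{K_0}\ll T\int_{K_0}^\infty|r(u)|e^{-\sigma u}du\ll_\delta Te^{(\beta-\sigma)K_0}\ll e^{\alpha K_0}.\]
Thus $g_0\ll e^{\alpha K_0}$, and for $L=0$ only the terms $K\le K_0+O(1)$ are needed in (2.2). Hence
\[ \frac1T\int_0^T|g_0|^p\ll\sum_{k\ge0}e^{(p-2)\alpha\min\{k,K_0\}-2\sigma k}\min\{e^{(1+\beta)k},Te^{2\beta k}\}
\ll_\delta\sum_{k\le K_0}e^{(\theta-1)(1-\beta)k}\ll\frac{T^{\theta-1}-1}{\theta-1}.\]
Finally $f=g_0+O(1)$. The estimates are uniform because $\alpha\ge(1-\beta)/p$.\bo

\pf{Proof of Theorem 1.2} Assume (ii). Then $\int_k^{k+1}|r(u+h)-r(u)|^2du\ll he^{(1+\beta+\eps)k}$. Taking $h=1$ and telescoping gives $\Gamma_k\ll e^{(1+\beta+\eps)k}$, so the same bound holds for $\Delta_k$. Thus $f$ continues to $\sigma>\frac{1+\beta}2$ with finite order. The proofs of (a) and (b) used their hypotheses only through $\Delta_k$, so they give (i) and the last assertion.

Assume (i), and let $\frac{1+\beta}2<\sigma<1$. For $\phi\in C_c^\infty(\R)$ put $\Phi(s)=\int\phi(u)e^{su}du$. Mellin inversion on $\Re s=2$ and a shift past the pole give
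\[ \int\phi\,dr=\frac1{2\pi}\int f(\sigma+it)\Phi(\sigma+it)\,dt.\tag{2.6}\]
Replace $\phi(v)$ by $\int_{v-h}^v\phi$. The left side becomes $\int\phi(u)(r(u+h)-r(u))\,du$, and $\Phi(s)$ is multiplied by $(e^{sh}-1)/s$. Plancherel's theorem, duality and (1.1) now give
\[ \int|r(u+h)-r(u)|^2e^{-2\sigma u}du\ll\int|f(\sigma+it)|^2\min\{h^2,t^{-2}\}\,dt\ll h.\]
So the integral in (ii) is $O(hX^{1+2\sigma})$.\bo

\pf{Proof of Theorem 1.3} We may assume $\sigma\le\sigma_a$. Choose $\sigma_0>\sigma_c$ and $\sigma_1>\sigma_a$ with $\sigma>\sigma_1-(\sigma_1-\sigma_0)/p$. Passing to $f(\sigma_0+(\sigma_1-\sigma_0)s)$ reduces the problem to the case
\[ \rho=0,\qquad R(x)\ll1,\qquad\sum_{n_j\le x}|a_j|\ll x,\qquad0<p\alpha<1.\]
Then $\Delta_k\ll1+\sup|r|\cdot\operatorname{Var}(r;[k,k+2])\ll e^k$. The series in (2.3) converges, and we conclude as in (a).\bo

\sect{3. Examples}
We first give a tool for lower bounds. Fix a smooth $\psi$ supported in $(0,1)$, with $0\le\psi\le1$ and $\psi=1$ on $[\frac13,\frac23]$. For $k\ge0$ put
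\[ P_k(t)=\sum_j\frac{a_j\psi(\log n_j-k)}{n_j^{\sigma+it}},\qquad
F_k(t)=\int\psi(u-k)e^{-(\sigma+it)u}dr(u)=P_k(t)+O\Bigl(\frac{\rho e^{\alpha k}}{1+|t|}\Bigr).\]
Let $S_k(T)$ be the sum of $a_ja_l$ over all pairs with $\log n_j,\log n_l\in[k+\frac13,k+\frac23]$ and $|\log(n_j/n_l)|\le1/T$.

\stat{Proposition 3.1}
{\em Let $p\ge2$, $T\ge1$, $0<\sigma<1$ and $\int_1^\infty|R(x)|x^{-\sigma-1}dx<\infty$. With $c,C$ depending only on $p$,
\begin{gather*}
\sum_k|F_k(t)|^p\le C\int\frac{|f(\sigma+it+i\tau)|^p}{(1+|\tau|)^{p+3}}\,d\tau,\qquad
\sum_k\int_{-T}^T|F_k|^p\le C\int_0^{2T}|f|^p+O_f(1),\tag{3.1}\\
\int_{-T}^T|F_k|^2\ge cTe^{-2\sigma k}S_k(T)-C\rho^2e^{2\alpha k}.\tag{3.2}
\end{gather*}}

\pf{Proof} We have $f(s)\ll|t|$ for $\Re s\ge\sigma$, $|t|\ge1$, so (2.6) applies. It gives
\[ F_k(t)=\frac1{2\pi}\int f(\sigma+it+i\tau)\hat\psi(-\tau)e^{ik\tau}d\tau.\]
These are Fourier coefficients of the $2\pi$-periodization of $f(\sigma+it+i\tau)\hat\psi(-\tau)$. By Bessel's inequality, Cauchy--Schwarz and the rapid decay of $\hat\psi$, we get $\sum_k|F_k(t)|^2\ll\int|f|^2(1+|\tau|)^{-p-3}d\tau$. The first bound in (3.1) follows from H\"older's inequality and $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^2}$. Integrating it gives the second, since the range $|t+\tau|>2T$ contributes $O_f(1)$.

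For (3.2), expand $\int(1-|t|/T)_+|P_k(t)|^2dt$. All terms are non-negative, and each pair in $S_k(T)$ contributes $\gg Ta_ja_le^{-2\sigma k}$. Then use $\int_\R|F_k-P_k|^2\ll\rho^2e^{2\alpha k}$.\bo

\noindent{\bf Sharpness of Theorem 1.1 for every $p$.} Let $E(x)/x$ decrease to $0$, with $E(2x)\gg E(x)>0$, and put $m_k=\lceil e^k/E(e^k)\rceil$. Let the $\log n_j$ be the numbers $k+i/m_k$ with $k\ge0$ and $0\le i<m_k$. Choose $a_j$ so that $A(n_j)=n_{j+1}$. Then $\rho=1$ and $R\ll E$.

If $t=2\pi lm_k+\tau$ with an integer $l\ge1$ and $|\tau|\le1$, then $n_j^{-it}=n_j^{-i\tau}$ for all terms of $P_k$. So $|P_k(t)|\ge P_k(0)\cos1$, and $|F_k(t)|\gg e^{\alpha k}$ for large $k$. If $\sigma<1$ and $\int_1^\infty E(x)x^{-\sigma-1}dx<\infty$, then (3.1) gives
\[ 1+\frac1T\int_0^{2T}|f|^p\gg\sum_{m_k\le T/8}\frac{e^{p\alpha k}}{m_k}.\]
This tends to infinity whenever $E$ in place of $R$ violates (1.3).

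Now take $E(x)=x^\beta$. The lower bound matches (c), so $M_p(\sigma)$ is infinite for $\theta\ge1$, $\sigma>\beta$. For $0<\theta<1$, apply the first bound in (3.1) at $t=2\pi m_k$. The range $|\tau|>t/2$ is negligible, so there is $T\asymp m_k$ with $\int_T^{T+1}|f|^p\gg T^\theta$. For $H=CT^\theta$ with any fixed $C$, the averages over $[T,T+H]$ and $[T+1,T+H]$ therefore cannot both tend to $M_p(\sigma)$.

\medskip\noindent{\bf Arbitrary remainders.} For $p=2$ no regularity of the majorant is needed.

\stat{Proposition 3.2}
{\em Suppose $R(x)=o(x)$ and $\int_1^\infty|R(x)|x^{-2\sigma}dx=\infty$. Then there is a series with positive coefficients $\tilde a_j$ and the same $\rho$ such that $|\tilde R(x)|\le|R(x)|+e^{-x}$ and $\sum_j\tilde a_j^2\tilde n_j^{-2\sigma}=\infty$.}

\pf{Proof} Take $\rho=1$. If $R(x)\ne0$, let $J_x$ be the closed interval with endpoints $x$ and $A(x)$. By monotonicity, $|A(x)-y|\le|R(y)|$ for $y\in J_x$. Apply Vitali's covering lemma to the $J_x$ with $e^k\le x\le e^{k+1}$. It gives disjoint intervals $J_{x_i}$ such that each $J_x$ meets one of at least half its length. Hence $\int_{e^k}^{e^{k+1}}|R|\le10\sum_i|J_{x_i}|^2$.

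For each $k$ keep finitely many intervals carrying half of this sum, and use only large $k$ of a suitable parity. All the intervals kept are then disjoint, and $\sum|J_{x_i}|^2x_i^{-2\sigma}=\infty$. Consider the right-continuous function equal to $A(x_i)$ inside $J_{x_i}$ and to $y$ outside these intervals. It is non-decreasing and jumps by $|J_{x_i}|$ at $x_i$. Replace its linear parts by sufficiently fine staircases.\bo

\noindent{\bf The powers of $|R|$.} Let $q>0$, and start from a series with $\rho=1$ and $R(x)\ll e^{-x}$. For a sparse set of $k$, put $X=e^{k+1/2}$ and $Y=X^{(1+q\beta)/(1+q)}$, and move all the mass of $(X,X+Y]$ to $X$. The new remainder satisfies $\int_1^x|R|^q\ll x^{1+q\beta}$.

If $q<1$, then $\frac{1+q\beta}{1+q}>\frac{1+\beta}2$, so the series in (1.1) diverges for some $\sigma>\frac{1+\beta}2$. If $1\le q<2$, take $T=CX/Y$ with $C$ large. Then $F_k(t)=YX^{-\sigma-it}+O(X^{1-\sigma}/T)$ on $[T/2,T]$, whence
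\[ \int_0^{2T}|f|^2\gg TY^2X^{-2\sigma}\asymp T^{1+2/q}X^{-2(\sigma-\beta)}.\]
This violates the bound in (c) when $\sigma$ is close to $\beta$.

\sect{4. Behavior on the line $\sigma=(1+\beta)/2$}
We first determine the best constant in the bound $O(T\log T)$.

\stat{Theorem 4.1}
{\em Assume $(1.2)$, and let $D=\limsup R(x)x^{-\beta}-\liminf R(x)x^{-\beta}$. Then
\[ \limsup_{T\to\infty}\frac1{T\log T}\int_0^T\Bigl|f\Bigl(\frac{1+\beta}2+it\Bigr)\Bigr|^2dt\le\frac{\rho D}{1-\beta},\]
with equality for $f(s)=\zeta\bigl(\frac{s-\beta}{1-\beta}\bigr)$.}

\pf{Proof} Let $K=\lceil\frac{\log T}{1-\beta}\rceil$. By (2.1) and Proposition 2.2, $\int_0^T|f-f_K|^2\ll T$. Given $\eps>0$, take a Selberg majorant $m\ge1_{[-1,1]}$ with $\int m\le2+2\eps$ and with $\hat m$ supported in some $[-B,B]$ \cite[Chapter 1]{M}. Integrating against $m(t/T)$ gives
\[ \frac1{2T}\int_{-T}^T|f_K|^2\le(1+\eps+o(1))\sum_{n_j\le e^{K+2}}\frac{a_j}{n_j^{1+\beta}}\sum_{|\log(n_l/n_j)|\le B/T}a_l.\]
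For large $j$ and $T$, the inner sum is at most $(D+\eps)n_j^\beta+O_\eps(n_j/T)$. So the double sum is at most $(D+\eps)\rho K+O_\eps(1)$, which proves the bound. In the example $\rho=1-\beta$ and $D=1$, and the integral is $\sim T\log T$ by the classical formula for $\zeta$.\bo

Now let $a_j=1$, $\beta=0$ and $n_{j+1}-n_j\gg\eta(n_j)$. It was asked in \cite{BH} how small $\eta$ may be if the mean square on $\sigma=\frac12$ is to be asymptotic to $\rho\log T$. It was shown there that $1/\eta(x)=o(\log^2x)$ suffices and that $\eta(x)=x^{-\delta}$ does not.

\stat{Theorem 4.2}
{\em Let $\eta:(0,\infty)\to(0,1]$ be non-increasing. The formula $\int_0^T|f(\frac12+it)|^2dt\sim\rho T\log T$ holds for every series with $a_j=1$, $R(x)=O(1)$ and $n_{j+1}-n_j\gg\eta(n_j)$ if and only if $\eta(x)=x^{-o(1)}$.}

\pf{Proof} Suppose $\eta(x)=x^{-o(1)}$, and take $K=\lfloor\log(T\eta(T))\rfloor-2\sim\log T$. By (2.1) and Proposition 2.2,
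\[ \frac1T\int_0^T|f-f_K|^2\ll1+\sum_{k\ge K}\min\{1,Te^{-k}\}=o(\log T).\]
The Montgomery--Vaughan theorem \cite{MV} states that $\int_0^T|\sum b_je^{i\lambda_jt}|^2dt=\sum|b_j|^2(T+O(1/\delta_j))$, where $\delta_j=\min_{l\ne j}|\lambda_l-\lambda_j|$. For the frequencies of $f_K$ we have $\delta_j\gg\eta(T)/n_j$. Hence $\frac1T\int_0^T|f_K|^2=\rho K+O(1)$, and the formula follows.

Otherwise there are $\delta\in(0,1)$ and arbitrarily large $x$ with $\eta(x)\le x^{-\delta}$. Following the idea of \cite[Proposition 4.3]{BH}, take the points $n+l\eta(n)/L$ with integers $n\ge1$ and $0\le l<L$. They satisfy the hypotheses with $\rho=L$. Let $T=x^2$. For $n\ge T^{1-\delta/2}$ we have $\eta(n)/n\le1/T$, so $S_k(T)\gg L^2e^k$ when $e^k\ge T^{1-\delta/2}$. Sum (3.2) over $T^{1-\delta/2}\le e^k\le cT$ and apply (3.1). This gives $\int_0^{2T}|f|^2\gg\delta L^2T\log T$ for large $x$, with an absolute constant. So the formula fails when $L$ is large.\bo

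\sect{5. Beurling zeta functions}
For $\beta=0$, the Riemann zeta function proves Theorem 1.4. For $\beta>0$ we deduce it from the following construction.

\stat{Proposition 5.1}
{\em Let $\gamma>0$. There are $Y$, reals $y_n\in(n,n+1)$ and integers $M_n\asymp n^\gamma/\log n$ $(n\ge Y)$ such that the Dirichlet series $\prod_n(1-M_ny_n^{-\gamma-z})^{-1}$ in $z$ has counting function $B(y)=\rho_0y+O_\eps(y^\eps)$ for all $\eps>0$, with $\rho_0>0$.}

\pf{Proof of Theorem 1.4} Take $\gamma=\frac\beta{1-\beta}$, $z=\frac{s-\beta}{1-\beta}$ and $p_n=y_n^{1/(1-\beta)}$. The product becomes $\prod_n(1-M_np_n^{-s})^{-1}$. The cyclotomic identity states that $(1-MX)^{-1}=\prod_{d\ge1}(1-X^d)^{-\nu(M,d)}$, where $\nu(M,d)$ counts the aperiodic necklaces of length $d$ in $M$ colours. So the product is the zeta function of the primes $p_n^d$, taken with multiplicities $\nu(M_n,d)$. Its counting function is
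\[ A(x)=\int_{1^-}^{x^{1-\beta}}y^\gamma\,dB(y)=\rho_0(1-\beta)x+O_\eps(x^{\beta+\eps}).\]
The upper bound follows from Theorem 1.1. The coefficient at $p_n$ is at least $M_n$, so $S_k(T)\gg e^{(1+\beta)k}/k^2$ for large $k$. Take the largest $k$ with $e^{(1-\beta)k}\le cT/\log^2T$, where $c$ is small. Then (3.1) and (3.2) give $\int_0^{2T}|\zeta_\MP|^2\gg e^{2\alpha k}\gg(T/\log^2T)^{2\alpha/(1-\beta)}$.\bo

Random discretization of a prime density is due to Diamond, Montgomery and Vorhauer \cite{DMV}; choosing one point per interval appears in \cite{BV}. By itself this leaves fluctuations of about square-root size in the integer count. We cancel them by continually adjusting the density of the later primes. The main work is to show that the adjustment is small.

\medskip\noindent{\bf The construction.} We work in the variable $u=\log y$, with locally finite measures on $[0,\infty)$. Their products, inverses, exponentials and logarithms refer to convolution. The unit $1$ is the point mass $\delta_0$, and a function is identified with the measure having it as density.

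Let $Y$ be a large power of $2$ and $U=\log Y$. Until the final step, constants are independent of $Y$. Let $\pi_0(u)=1/u$ for $u\ge U$, and $\pi_0=0$ elsewhere. Put
\[ \ell(u)=\frac u{\sqrt{\log u}},\qquad\tau(u)=e^{u-3\ell(u)},\qquad J_u=\Bigl[u-\frac4{\tau(u)},u\Bigr],\qquad\phi_b(x)=\tau(b)\bigl(1-|\tau(b)(x-b)-2|\bigr)_+\]
for $b\ge U$, and $\phi_b=0$ for $b<U$. For $b\ge U$, $\phi_b$ is a probability density, and
\[ \phi_b(x)\le\tau(x)1_{J_x}(b),\qquad\phi_b(x)=0\ \text{ unless }e^x\ge e^b+1.\tag{5.1}\]

For $n\ge Y$, choose $y_n\in(n,n+1)$ and $\xi_n\in[0,1)$ uniformly and independently. Let $\MF_n$ be generated by the choices up to index $n$. Put $v_n=\log y_n$ and $I_n=[\log n,\log(n+1))$. Given a function $\pi$ with $\frac12\pi_0\le\pi\le\frac32\pi_0$, let $\pi_n$ be its restriction to $I_n$, and set
\begin{gather*}
M_n=\lfloor\pi(v_n)y_n^\gamma+\xi_n\rfloor,\qquad\mu_n=M_ny_n^{-\gamma-1}\delta_{v_n},\qquad W_n=(1-\mu_n)^{-1}\exp(-\pi_n),\\
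W=\prod_nW_n,\qquad V(x)=\int\phi_b(x)\,dW(b),\qquad\kappa=-W^{-1}V.
\end{gather*}
We require $\pi$ to be the function $\pi_0+\log(1+\kappa)$, truncated pointwise to $[\frac12\pi_0,\frac32\pi_0]$. By (5.1), the values of $\kappa$ below $\log(n+1)$ depend only on the $W_m$ with $m<n$. So this defines $\pi$ recursively, $\pi_n$ is $\MF_{n-1}$-measurable, and
\[ \E(\mu_n\mid\MF_{n-1})=\pi_n.\tag{5.2}\]
For large $Y$ we have $M_n\asymp n^\gamma/\log n$.

We use a majorant that does not depend on $\pi$. Put
\[ \lambda_n=\frac{2\delta_{v_n}}{y_n\log n}+2\pi_0|_{I_n}\ \ge\ \mu_n+\pi_n,\qquad Q_n=\sum_{d\ge0}\lambda_n^d,\qquad Q=\prod_nQ_n.\]
The subscript $<n$ will denote a partial product. The part of $W_n^{\pm1}$ of degree $d$ in $\mu_n,\pi_n$ is dominated by $\lambda_n^d$, so $|W_n^{\pm1}|\le Q_n$. The mass of $\lambda_n$ is at most $4/(n\log n)$. Hence $Q([0,x+1])\le x^C$ for $x\ge U$.

\stat{Proposition 5.2}
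{\em With probability tending to $1$ as $Y\to\infty$, we have
\[ Q([v,v+h])\le x^C\bigl(h+e^{\ell(x)-v}\bigr)\qquad\text{for all }x\ge U,\ v\le x,\ 0\le h\le1.\tag{5.3}\]}

\pf{Proof} We may take $x$ to be an integer and $v\ge\ell(x)$. The non-atomic part of $Q_n$ is at most $2\pi_0|_{I_n}Q_n^2$. So the non-atomic part of $Q$ is at most $2\pi_0Q^2$, whose density on $[0,x+1]$ is at most $x^C$.

The atoms lie at the points $\mathbf e\cdot\mathbf v=\sum e_nv_n$, where $\mathbf e$ runs over finitely supported vectors of non-negative integers. Put $c_n=3/l\le1$ for $2^l\le n<2^{l+1}$, and give $\mathbf e$ the weight $\prod c_n^{e_n}$. Its contribution to $Q$ is at most its weight times $\exp(-\mathbf e\cdot\mathbf v)$. Let $H=e^{\ell(x)}$, and consider the intervals $J=[\log(iH),\log((i+1)H)]\subset[0,x+2]$ with integers $i\ge1$. It suffices to show that the total weight $Z$ of the vectors with $\mathbf e\cdot\mathbf v\in J$ is at most $x^CH$, since $O(1+he^v/H)$ such intervals cover $[v,v+h]$.

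Let $k=2x$ and $\vartheta=1/(2\sqrt{\log x})$. The vectors in a subspace of dimension less than $k$ are determined by a fixed set of fewer than $k$ coordinates. By Rankin's trick, the number of them with $\mathbf e\cdot\mathbf v\le x+2$ is at most
\[ e^{\vartheta(x+2)}\prod_{n=2}^k(1-n^{-\vartheta})^{-1}\le\exp\bigl(\vartheta(x+2)+O(k^{1-\vartheta}/\vartheta)\bigr)\le H.\]
Let $Z_k$ be the total weight of the linearly independent ordered $k$-tuples of vectors with $\mathbf e\cdot\mathbf v\in J$. Choosing the vectors one at a time shows that $Z_k\ge(Z-H)_+^k$.

To bound $\E Z_k$, permute the $v_n$ at random within each range $2^l\le n<2^{l+1}$. This does not change $Z_k$. Each $v_n$ now lies in a fixed interval of length less than $1$, and $e^{v_n}\ge n/2$. Any $m$ of them have joint density at most $6^m$, because $M(M-1)\cdots(M-m+1)\ge(M/e)^m$ for $m\le M$. An independent $k$-tuple has a non-zero integer $k\times k$ minor. If it involves $m$ coordinates, all its points therefore lie in $J$ with probability at most $6^m|J|^k$, and $m$ is at most the sum of all its entries. With $y=(i+1)H$, only vectors with $\prod(n/2)^{e_n}\le y$ can occur. Hence
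\[ \E Z_k\le\Bigl(|J|\,y\prod_{Y\le n\le2y}(1-12c_n/n)^{-1}\Bigr)^k\le(x^CH)^k.\]
By Markov's inequality, $Z>H+ex^CH$ has probability at most $e^{-2x}$. Sum over the at most $e^{x+2}$ intervals $J$, and then over $x\ge U$.\bo

Let $\MG$ be the event (5.3). On $\MG$,
\[ \tau(x)Q(J_x-b')\le x^C\bigl(1+e^{b'-2\ell(x)}\bigr)\qquad(x\ge U,\ b'\ge0).\tag{5.4}\]

\stat{Proposition 5.3}
{\em For large $Y$, with positive probability, $\MG$ holds and $|\kappa(u)|\le u^{-2}$ for all $u\ge U$.}

\pf{Proof} Fix $u\ge U$. Put $\epsilon=\exp(-u^{1/3})$, $N=\max\{Y,\lceil e^{\sqrt u}\rceil\}$ and
\[ G_n(a',b')=\iint\phi_{b+b'}(u-a-a')\,dW_{<n}^{-1}(a)\,dW_{<n}(b).\]
Then $G_n$ is $\MF_{n-1}$-measurable, and we have the finite sum
\[ -\kappa(u)=G_N(0,0)+\sum_{n\ge N}X_n,\qquad X_n=\iint G_n\,d\bigl(W_n^{-1}\otimes W_n-\delta_0\otimes\delta_0\bigr).\]

{\em The initial term.} We claim that $|G_N(0,0)|\le\epsilon$ on $\MG$. This term vanishes if $N=Y$. Otherwise let $Q'=Q_{<N}$. We have $\int e^{a/\sqrt u}dQ'(a)\le u^C$, so $Q'([z,\infty))\le u^Ce^{-z/\sqrt u}$. By (5.1),
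\[ |G_N(0,0)|\le\int_{a\le u-U}\tau(u-a)Q'(J_{u-a})\,dQ'(a).\]
By (5.4), the range $a\ge u/2$ contributes at most $u^Ce^{-\sqrt u/2}$.

Now let $x=u-a>u/2$. The measure $Q'$ is the sum of all monomials in the $\lambda_n$ with $n<N$. Every monomial that charges $J_x$ has a divisor supported in $[\ell(u)/3,\ell(u)]$: take its factors one at a time until the left end of the support passes $\ell(u)/3$. Since $2\ell(x)\ge\ell(u)$, (5.4) gives
\[ \tau(x)Q'(J_x)\le\int_{[\ell(u)/3,\,\ell(u)]}\tau(x)Q(J_x-b')\,dQ'(b')\le u^Ce^{-\ell(u)/(3\sqrt u)}.\]
The claim follows.

{\em The size of the increments.} Let $\MG_n\in\MF_{n-1}$ be the event that (5.3) holds for $Q_{<n}$, so that $\MG\subset\MG_n$. The measure $Q_n$ is carried by $\{0\}\cup[\log n,\infty)$. In $G_n(a',b')$, only $x=u-a-a'\ge\max\{U,b'\}$ contributes. So on $\MG_n$, (5.1) and (5.4) for $Q_{<n}$ give
\[ |G_n(a',0)|\le u^C,\qquad|G_n(a',b')|\le u^C\bigl(1+e^{b'-2\ell(\log n)}\bigr)\quad(b'\ge\log n).\]
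The mass of $Q_n$ is at most $1+1/n$, and $\int e^{b'}dQ_n(b')\le2$. Hence for $n\ge N$,
\[ |X_n|\le u^C\bigl(n^{-1}+e^{-2\ell(\log n)}\bigr)\le\epsilon\qquad\text{on }\MG_n.\]

{\em Conditional means.} For $x\le u$ we have $\phi_b(x)\le\Psi(x-b)$, where
\[ \Psi=\sum_{0\le l\le u}\tau(U+l+1)1_{[0,\,3/\tau(U+l)]},\qquad\int\Psi\ll u.\]
Write $X_n=\sum_{d\ge1}X_{n,d}$ according to the degree in $\mu_n,\pi_n$. The term
\[ X_{n,1}=\int\bigl(G_n(0,v)-G_n(v,0)\bigr)\,d(\mu_n-\pi_n)(v)\]
has conditional mean zero by (5.2). For every $d$ we have $|X_{n,d}|\le(d+1)(\Psi Q_{<n}^2\lambda_n^d)(u)$.

The measure $\lambda_n$ is independent of $\MF_{n-1}$. Its averaged power $\E\lambda_n^d$ is carried by the dilate $dI_n$, with density at most
\[ \frac{n+1}d\Bigl(\frac2{n\log n}\Bigr)^d+\frac{2d}{\log n}\Bigl(\frac4{n\log n}\Bigr)^{d-1}\le n^{1-d}.\]
Here the first term comes from the atom of $\lambda_n^d$ and the second from the rest. For fixed $d$ the intervals $dI_n$ are disjoint. Since $Q_{<n}\le Q$, it follows that $\sum_{n\ge N}\E(|X_{n,d}|\mid\MF_{n-1})\le(d+1)N^{1-d}u^C$. So, for every outcome,
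\[ \sum_{n\ge N}\E(|X_n|\mid\MF_{n-1})\le u^C,\qquad\sum_{n\ge N}|\E(X_n\mid\MF_{n-1})|\le\frac{u^C}N\le\epsilon.\tag{5.5}\]

{\em Concentration.} We use Bernstein's exponential method. Let $X_n'=X_n1_{\MG_n}$ and $t=\pm\epsilon^{-1/2}$. From $e^z\le1+z+z^2$ for $|z|\le1$, we get
\[ \E(e^{tX_n'}\mid\MF_{n-1})\le\exp\bigl(|t|\,|\E(X_n\mid\MF_{n-1})|+\E(|X_n|\mid\MF_{n-1})\bigr).\]
Dividing each $e^{tX_n'}$ by this bound and multiplying gives a supermartingale. By (5.5), $\E\exp(t\sum X_n')\le\exp(u^C)$. Thus $|\sum X_n'|\le\epsilon^{1/2}(u^C+4u)$ with probability at least $1-2e^{-4u}$. On $\MG$, this implies $|\kappa(u)|\le\frac12u^{-2}$.

Finally, $\kappa$ has Lipschitz constant at most $\tau(u)^2Q([0,u])^2\le e^{2u}$ on $[0,u]$. It therefore suffices to apply this estimate on a grid of spacing $e^{-3k}$ in each $[k,k+1]\cap[U,\infty)$. The total failure probability is $O(e^{-U})$.\bo

\pf{Proof of Proposition 5.1} Fix an outcome as in Proposition 5.3. The function $\kappa$ vanishes below $U$, so $\int|\kappa|\le1/U$ and $|u\kappa(u)|\le1/U$. Multiplication by $u$ is a derivation for convolution, whence $|u\kappa^j(u)|\le jU^{-j}$. Thus $|\log(1+\kappa)|\le\frac12\pi_0$, and the truncation never acts. We obtain the identity
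\[ \prod_n(1-\mu_n)^{-1}=W\exp(\pi)=\exp(\pi_0)\,W(1+\kappa)=\exp(\pi_0)(W-V).\tag{5.6}\]
The integral of $e^u$ over $[0,x]$ against the left side is $B(e^x)$.

Constants may now depend on $Y$. We have $\exp(\pi_0)=\delta_0+U^{-1}\omega(u/U)\,du$, where $\omega$ is Buchstab's function, taken to be zero on $[0,1)$. Indeed, the derivation property gives its defining equation $u\omega(u)=1+\int_0^{u-1}\omega$ for $u\ge1$. It is known that $\omega(u)$ tends to a positive limit faster than any exponential \cite[Chapter III.6]{T}. Put
\[ B_0(x)=e^{-x}\int_{[0,x]}e^u\,d\exp(\pi_0)(u).\]
This function vanishes for $x<0$. For $x>0$ it is absolutely continuous, with $B_0(x)=\rho_0+O(e^{-x})$ for some $\rho_0>0$, and $B_0'(x)\ll e^{-x}$. By (5.6),
\[ e^{-x}B(e^x)=B_0(x)+\int_{[U,x]}\Bigl(B_0(x-b)-\int B_0(x-v)\phi_b(v)\,dv\Bigr)dW(b).\]
For $b\in J_x$ the integrand is $O(1)$, and $Q(J_x)\ll x^C/\tau(x)$ by (5.4). For the other $b$, the support of $\phi_b$ lies in $[b,x]$, so the integrand is $\ll e^{b-x}/\tau(b)\le1/\tau(x)$. Hence $B(e^x)=\rho_0e^x+O(x^Ce^{3\ell(x)})$. Since $\ell(x)=o(x)$, the proof is complete.\bo

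\end{document}
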